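\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, booktabs}

\renewcommand\labelenumi{(\roman{enumi})}
\renewcommand\theenumi\labelenumi

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\newcommand\F{\mathbb{F}}
\newcommand\sym[1]{\mathrm{S}_{#1}}
\newcommand\alt[1]{\mathrm{A}_{#1}}
\newcommand\MT[1]{\mathrm{M}_{#1}}
\newcommand\suz[1]{{}^2\mathrm{B}_2(#1)}
\newcommand\ree[1]{{}^2\mathrm{G}_2(#1)}
\newcommand\psl[2]{\mathrm{PSL}_{#1}(#2)}
\newcommand\pgl[2]{\mathrm{PGL}_{#1}(#2)}
\newcommand\psigmal[2]{\mathrm{P\Sigma L}_{#1}(#2)}
\newcommand\pgammal[2]{\mathrm{P\Gamma L}_{#1}(#2)}
\newcommand\agammal[2]{\mathrm{A\Gamma L}_{#1}(#2)}
\newcommand\saxh{\mathcal{H}(G)}
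\newcommand\komp[1]{\mathcal{K}(#1)}

\title{A short classification of complete Saxl hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Saxl hypergraph of a finite permutation group has the bases of
minimum size as its edges. Lee and Pisani list the groups for which this
hypergraph is complete. We correct their list, which lacks
$\agammal{1}{2^p}$ and $\pgammal{2}{2^p}$ for odd primes $p$, and give a
short proof of the corrected theorem. The proof retains the list of
almost simple 2-transitive groups, but needs neither the list of affine
ones nor a computer, and it excludes the unwanted socles by divisibility
and parity. Separately, we show that for base size at least 4 a count of
involutions can replace the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G \le \Sym(\Omega)$, with $\Omega$ finite. A set of points is a
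\textsl{base} for $G$ when only the identity fixes all of them, and the
least number of points in a base is the \textsl{base size} $b(G)$.
Burness and Giudici \cite{BG} encode the smallest bases of a group with
$b(G) = 2$ in its Saxl graph. Two extensions to larger base sizes have
since appeared: a graph due to Freedman et~al.\ \cite{FHLR}, and the
following hypergraph of Lee and Pisani \cite{LP}.

\begin{definition}
The {\rm Saxl hypergraph} $\saxh$ has the points of $\Omega$ as vertices
and the bases of size $b(G)$ as edges. It is {\rm complete} if every set
of $b(G)$ points is an edge.
\end{definition}

\subsection{Complete Saxl hypergraphs}

Our subject is the classification \cite[Theorem~1.3]{LP}, which we prove
in the following corrected form. No transitivity is assumed.

\begin{theorem}\label{thm:complete}
A finite permutation group $G \le \Sym(\Omega)$ with $b(G) \ge 2$ has
complete Saxl hypergraph exactly when it is one of the following:
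\begin{enumerate}
\item a Frobenius group; \label{c:frob}
\item $\Alt(\Omega)$ or $\Sym(\Omega)$; \label{c:alt}
\item $\psl{2}{q}$, $\pgl{2}{q}$, or a subgroup $\psl{2}{q^2}.2$ of
  $\pgammal{2}{q^2}$ not contained in $\psigmal{2}{q^2}$, on the
  projective line; \label{c:lin}
\item $\suz{q}$, acting 2-transitively on $q^2+1$ points; \label{c:suz}
\item $\MT{11}$ on 11 points or $\MT{12}$ on 12 points; or \label{c:spor}
\item $\agammal{1}{2^p}$ on the affine line or $\pgammal{2}{2^p}$ on the
  projective line, where $p$ is prime. \label{c:semi}
\end{enumerate}
\end{theorem}

\begin{remark}
Case~\ref{c:semi} is absent from the May 2025 version of \cite{LP}, and
the statement is false without it. For example, $\agammal{1}{8}$ is
2-transitive, and its stabiliser of $0$ and $1$ has order 3 and fixes no
further point. Hence every triple is a base and no pair is. This group is
soluble of degree 8 and is not Frobenius, so it lies in none of
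\ref{c:frob}--\ref{c:spor}.

The list in \cite{LP} also names $\psl{2}{11}$ and $\pgl{2}{11}$ on 12
points. Their point stabilisers, of orders 55 and 110, are Sylow
11-normalisers, so these actions already belong to case~\ref{c:lin}.
\end{remark}

Lee and Pisani reduce to 2-transitive groups and then examine the affine
and almost simple families in turn, using the geometry of each family and
computer calculations for the exceptional groups. We make the same
reduction. The affine groups are then treated all at once, without their
classification, because the fixed points of a linear map form a subspace.
Among the almost simple groups, only $\psl{2}{q}$ and $\suz{q}$, which
occur in the answer, require coordinates. The unwanted groups with other
socles fail the numerical tests of Corollary~\ref{cor:tests}.

Like the original proof, ours depends on the classification of finite
simple groups, through the list of almost simple 2-transitive groups.
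Some deep input is to be expected, since the case $b(G) = 3$ amounts to
the classification of Zassenhaus groups. For $b(G) \ge 4$ we also give a
second argument which avoids that list.

\subsection{Related work}

The groups in Theorem~\ref{thm:complete} have been met under other names.
In the terminology of Cameron and Fon-Der-Flaass \cite{CF}, they are IBIS
groups with uniform matroid; see also \cite{Cam02}. Those of base size 3
were determined by Zassenhaus, Feit, Ito and Suzuki (see
\cite[Chapter~XI]{HB}), and larger base sizes are covered by the work of
Jordan and of Gorenstein and Hughes \cite{GH}. Both families in
case~\ref{c:semi} also appear in the list of $(k+\frac12)$-transitive
groups of Liebeck, Praeger and Saxl \cite[Proposition~4]{LPS}. The
corrected list is therefore not new, and our contribution is the short
derivation. Of these results we use only Jordan's, and only in the second
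argument.

\subsection{Organisation}

The quoted results are stated in \S\ref{sec:prelim}, and
Theorem~\ref{thm:complete} is proved in full in \S\ref{sec:complete}. The
second argument for $b(G) \ge 4$, which that proof does not need, occupies
\S\ref{sec:inv}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n = |\Omega|$, and stabilisers of several points are taken
pointwise. A group is \textsl{affine} if it has a regular elementary
abelian normal subgroup $V$. We then identify $\Omega$ with $V$, so that
$G_0 \le \Aut(V)$. More generally, suppose that $K$ is regular on a set
$\Delta$, and that a permutation $g$ normalises $K$ and fixes
$\delta \in \Delta$. Then
\begin{equation}\label{eq:reg}
(\delta^x)^g = \delta^{g^{-1}xg} \qquad (x \in K),
\end{equation}
so identifying $\delta^x$ with $x$ turns $g$ into an automorphism of $K$.

\subsection{Frobenius groups}\label{sec:frob}

A transitive group is \textsl{Frobenius} if its point stabilisers, called
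\textsl{complements}, are non-trivial and its two-point stabilisers are
trivial. We use three textbook facts \cite[\S3.4]{DM}. The identity and
the fixed-point-free elements form a regular normal subgroup, the
\textsl{kernel}. The kernel is nilpotent. The Sylow subgroups of odd order
in a complement are cyclic.

\subsection{Doubly transitive groups}

For the following, see \cite[Theorem~5.3 and its table]{Cam81} and
\cite[\S7.7]{DM}, and also \cite{Suz} for the Suzuki groups.

\begin{theorem}\label{thm:list}
Let $G$ be a finite 2-transitive group which is not affine and does not
contain $\Alt(\Omega)$. Then one of the following holds.
\begin{itemize}
\item[(a)] $\psl{2}{q} \le G \le \pgammal{2}{q}$ on
  $\F_q \cup \{\infty\}$, with $q \ge 4$.
\item[(b)] $G = \suz{q}{:}F$ on $\F_q^2 \cup \{\infty\}$, where
  $q = 2^{2a+1} \ge 8$ and $F \le \Aut(\F_q)$ acts on coordinates. With
  $r = 2^{a+1}$, the stabiliser of $\infty$ and $(0,0)$ in $\suz{q}$
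  consists of the maps $(x,y) \mapsto (\kappa x, \kappa^{r+1}y)$ for
  $\kappa \in \F_q^\times$.
\item[(c)] $G = \MT{n}$ with $n \in \{11,12,22,23,24\}$, or $(G,n)$ is
  $(\MT{11},12)$ or $(\MT{22}.2,22)$.
\item[(d)] $G$ has a 2-transitive subgroup $S$ as in
  Table~\ref{tbl:rest}.
\end{itemize}
In cases {\rm (b)} and {\rm (d)}, $G$ is not 3-transitive.
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
\toprule
$S$ & $n$ & $m = |S|/(n(n-1))$ \\
\midrule
$\psl{d}{q}$, $d \ge 3$ & $(q^d-1)/(q-1)$ & a multiple of $q$ \\
$\mathrm{PSU}_3(q)$, $q \ge 3$ & $q^3+1$ & $(q^2-1)/\gcd(3,q+1)$ \\
\midrule
$\mathrm{Sp}_{2d}(2)$, $d \ge 3$ & $2^{d-1}(2^d \pm 1)$
  & a multiple of $2^{d^2-d+1}$ \\
$\ree{q}$, $q = 3^{2a+1} \ge 3$ & $q^3+1$ & $q-1$ \\
$\psl{2}{11}$ & $11$ & $6$ \\
$\alt{7}$ & $15$ & $12$ \\
$\mathrm{HS}$ & $176$ & $1440$ \\
$\mathrm{Co}_3$ & $276$ & $6531840$ \\
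\bottomrule
\end{tabular}
\medskip
\caption{The groups in Theorem~\ref{thm:list}(d), with the orders $m$ of
their two-point stabilisers.}\label{tbl:rest}
\end{table}

Each $S$ in the table is simple, apart from
$\ree{3} \cong \psl{2}{8}{:}3$. None has a subgroup of index 2, so each
lies in $\Alt(\Omega)$.

\section{Complete Saxl hypergraphs}\label{sec:complete}

Following \cite{LP}, for $k \ge 2$ we say that $G$ is $\komp{k}$ if
$b(G) = k$ and $\saxh$ is complete. Equivalently, $n > k$, no non-trivial
element fixes $k$ points, and every set of $k-1$ points is the fixed-point
set of some element. The first lemma is known (see \cite{CF} and
\cite[\S3]{LP}), and we prove it by a direct count.

\begin{lemma}\label{lem:trans}
A group $G$ is $\komp{k}$ if and only if it is $(k-1)$-transitive and the
stabiliser of $k-1$ points is non-trivial and semiregular on the other
points. In particular, the $\komp{2}$ groups are the Frobenius groups, and
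sharply $k$-transitive groups of degree greater than $k$ are $\komp{k}$.
\end{lemma}

\begin{proof}
All that needs proof is that a $\komp{k}$ group is $(k-1)$-transitive. If
$k = 2$, the point stabilisers are non-trivial and meet pairwise
trivially. Those belonging to an orbit $\alpha^G$ together contain
\[ |\alpha^G|\,(|G_\alpha|-1) = |G| - |\alpha^G| \ge |G|/2 \]
non-trivial elements, so there is no room for two orbits. If $k > 2$,
every $G_\alpha$ is $\komp{k-1}$ on $\Omega \setminus \{\alpha\}$, and so
is $(k-2)$-transitive there by induction. As $n \ge 3$, it follows that
$G$ is transitive, and hence $(k-1)$-transitive.
\end{proof}

\begin{corollary}\label{cor:tests}
Let $G$ be $\komp{k}$.
\begin{enumerate}
\item The order of the stabiliser of any $j < n$ points is a multiple or a
  divisor of $n-j$. \label{t:all}
\item Suppose that $k = 3$, and let $m$ be the order of a two-point
  stabiliser in a subgroup $S \le G \cap \Alt(\Omega)$. Then $m$ divides
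  $n-2$, and if $m$ is even then $n \equiv 2 \pmod 4$. \label{t:three}
\end{enumerate}
\end{corollary}

\begin{proof}
On the remaining points, the stabiliser of $j$ points is transitive if
$j \le k-2$ and semiregular otherwise. This gives \ref{t:all} and the
divisibility in \ref{t:three}. If $m$ is even, then $S$ contains an
involution with exactly two fixed points. It is an even permutation and a
product of $(n-2)/2$ transpositions, so 4 divides $n-2$.
\end{proof}

The next observation accounts for both families in case~\ref{c:semi}.

\begin{lemma}\label{lem:field}
A non-trivial group $F \le \Aut(\F_q)$ is semiregular on
$\F_q \setminus \{0,1\}$ if and only if $q = 2^p$ with $p$ prime. In that
case $F = \Aut(\F_q)$.
\end{lemma}

\begin{proof}
An element of prime order $p$ in $F$ has a fixed field of order $q^{1/p}$,
so semiregularity forces $q = 2^p$. Conversely, $\Aut(\F_{2^p})$ has prime
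order and fixed field $\{0,1\}$.
\end{proof}

For $k = 3$, the following result is classical in the theory of Zassenhaus
groups; see \cite{Feit} and \cite[Chapter~XI]{HB}.

\begin{lemma}\label{lem:affine}
If $G$ is affine and $\komp{k}$ with $k \ge 3$, then $k = 3$ and
$G = \agammal{1}{2^p}$ for some prime $p$.
\end{lemma}

\begin{proof}
Every $(k-1)$-subset of $V$ containing $0$ is the fixed-point set of an
automorphism of $V$, and is therefore a subgroup. If $k \ge 4$, choose
$u \ne 0$ and $v \notin \{0, \pm u\}$. Some $(k-1)$-subset contains
$0, u, v$ but not $u+v$, which is a contradiction. So $k = 3$, every
$\{0,u\}$ is a subgroup, and $q = |V|$ is a power of 2.

Now $G_0$ is Frobenius on $V \setminus \{0\}$. Its kernel $K$ is nilpotent
of odd order $q-1$, and is also a complement in the Frobenius group $VK$.
Hence $K$ is cyclic, by \S\ref{sec:frob}. The ring of endomorphisms of $V$
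generated by $K$ is thus commutative. It acts faithfully and irreducibly,
so it is a field over which $V$ has dimension 1. We may therefore take
$V = \F_q$ and $K = \F_q^\times$. The elements of $G_{0,1}$ are additive,
and they are multiplicative by \eqref{eq:reg}, so
$G_{0,1} \le \Aut(\F_q)$. Since $G = VKG_{0,1}$, Lemmas~\ref{lem:trans}
and~\ref{lem:field} give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $G$ be $\komp{k}$. By Lemmas~\ref{lem:trans} and~\ref{lem:affine}, we
may assume that $k \ge 3$ and that $G$ is 2-transitive and not affine.
Unless case~\ref{c:alt} holds, Theorem~\ref{thm:list} applies. In its
cases (b) and (d) we have $k = 3$, because $G$ is not 3-transitive.

In case (a), put $S = \psl{2}{q}$ and
$F = G_{\infty,0,1} = G \cap \Aut(\F_q)$. Adjoining a generator of
$\F_q^\times$ to $\{\infty,0,1\}$ gives a base. So if $F \ne 1$, then
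$k = 4$, and Lemma~\ref{lem:field} gives $G = \pgammal{2}{2^p}$. If
$F = 1$, then $|G| \le (q+1)q(q-1) \le 2|S|$ and
$G \cap \psigmal{2}{q} = SF = S$. Thus $G$ is $S$ or $\pgl{2}{q}$, or else
$G = S.2 \not\le \psigmal{2}{q}$ has an image of order 2 in $\Aut(\F_q)$,
making $q$ a square. This is case~\ref{c:lin}.

In case (b), $F$ fixes $\infty$, $(0,0)$ and $(1,0)$. Hence $F = 1$, which
is case~\ref{c:suz}.

In case (c), apply Corollary~\ref{cor:tests}\ref{t:all}. For $\MT{11}$ on
12 points, the stabiliser of three points has order 6, and 9 points
remain. For $n \ge 22$, the stabiliser of $n-19$ points has order 48 or
96, and 19 points remain. Only case~\ref{c:spor} survives.

In case (d), apply Corollary~\ref{cor:tests}\ref{t:three}. In the first
row of Table~\ref{tbl:rest}, $q$ divides $m$ but
$n-2 \equiv -1 \pmod q$. In the second, $m$ would divide
$\gcd(q^2-1,q^3-1) = q-1$, which is less than $m$. In every other row, $m$
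is even and $n \not\equiv 2 \pmod 4$. So this case does not occur.

\medskip
For the converse we check the criterion of Lemma~\ref{lem:trans}. It holds
in case~\ref{c:frob} by definition. The groups $\sym{n}$, $\alt{n}$,
$\MT{11}$ and $\MT{12}$ are sharply $k$-transitive for $k = n-1$, $n-2$,
$4$ and $5$, respectively. The two groups in case~\ref{c:semi} are 2- and
3-transitive, with $\Aut(\F_{2^p})$ as the stabiliser of $0,1$ and of
$\infty,0,1$ respectively, so Lemma~\ref{lem:field} applies.

In case~\ref{c:lin}, fields of order at most 3 give symmetric or
alternating groups. For $q \ge 4$, both $\psl{2}{q}$ and $\pgl{2}{q}$ are
2-transitive, have trivial three-point stabilisers, and contain a
non-trivial map $x \mapsto a^2x$. For a group $G$ of the third kind,
$G \cap \psigmal{2}{q^2} = \psl{2}{q^2}$, so $G_{\infty,0,1} = 1$. Since
$|G| = 2|\psl{2}{q^2}| \ge n(n-1)(n-2)$, it is sharply 3-transitive.

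Finally, $\suz{2}$ is Frobenius. For $q \ge 8$ we have
$(r+1)(r-1) = 2q-1 \equiv 1 \pmod{q-1}$, so $\kappa \ne 1$ implies
$\kappa^{r+1} \ne 1$. The two-point stabiliser in
Theorem~\ref{thm:list}(b) is therefore non-trivial and semiregular on the
other points.
\end{proof}

\section{Larger base sizes}\label{sec:inv}

We now recover the groups with $b(G) \ge 4$ without
Theorem~\ref{thm:list} or the classification of Zassenhaus groups. Besides
\S\ref{sec:frob}, we quote only Jordan's theorem \cite[\S7.6]{DM}: a finite
sharply $k$-transitive group with $k \ge 4$ is symmetric, alternating,
$\MT{11}$ or $\MT{12}$, in its natural action. The conclusion is due to
Gorenstein and Hughes \cite{GH}. Counting involutions is a traditional
method for multiply transitive groups (compare \cite{NO}), and we claim no
priority for the individual steps.

\begin{lemma}\label{lem:count}
Let $G$ be $\komp{4}$ and $f \in \{1,2,3\}$. Let $i_f$ be the number of
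involutions with exactly $f$ fixed points. Given distinct points
$\alpha,\beta,\gamma$, let $c_f$ be the number of these which interchange
$\alpha,\beta$ and fix $\gamma$. Then
\begin{align}
i_f\,(n-f)(n-f-2) &\le n(n-1)(n-2)(n-3), \label{eq:global} \\
c_f\,(n-f-2) &\le f(n-3). \label{eq:local}
\end{align}
\end{lemma}

\begin{proof}
Each such involution $t$ yields $(n-f)(n-f-2)$ quadruples
$(\delta,\delta^t,\epsilon,\epsilon^t)$ of distinct points. A quadruple
determines $t$, because its points form a base. This proves
\eqref{eq:global}. By 3-transitivity, $c_f$ is independent of the chosen
triple, so $i_f(n-f)f = c_f\,n(n-1)(n-2)$. Substitution gives
\eqref{eq:local}.
\end{proof}

\begin{theorem}
If $G$ is $\komp{k}$ with $k \ge 4$, then $G$ is symmetric, alternating,
$\MT{11}$, $\MT{12}$, or $\pgammal{2}{2^p}$ with $p$ an odd prime, in its
natural action.
\end{theorem}

\begin{proof}
First let $k = 4$, so that $n \ge 5$. Put $H = G_{\alpha,\beta,\gamma}$
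and $h = |H|$. Then $h > 1$, $h$ divides $n-3$, and
$|G| = n(n-1)(n-2)h$. There are three cases.

\medskip
\textsl{Suppose that $h$ is even.} Then $n$ is odd and
$i_3 \ge \binom{n}{3}$, so $n \le 11$ by \eqref{eq:global}. Take an
involution with three fixed points and a 2-cycle $(\delta\;\epsilon)$. It
normalises the kernel of the Frobenius group $G_{\delta,\epsilon}$, and by
\eqref{eq:reg} its centraliser in that kernel has order 3. Hence 3 divides
$n-2$, and $n \in \{5,11\}$. If $n = 5$, then $G = \sym{5}$.

If $n = 11$, then $|G| = 990h$ with $h \in \{2,4,8\}$. A Sylow
11-normaliser has order $11e$ with $e$ dividing 10, and Sylow's theorem
gives $e \equiv 90h \equiv 2h \pmod{11}$. This forces $h = 8$, so $G$ is
sharply 4-transitive and $G = \MT{11}$.

\medskip
In the other two cases $h$ is odd, so no involution fixes three points.
The subgroup fixing $\gamma$ and preserving $\{\alpha,\beta\}$ has order
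$2h$, and so contains an involution $t$ interchanging $\alpha$ and
$\beta$.

\medskip
\textsl{Suppose that $h$ is odd and $n$ is even.} Then $t$ fixes exactly
one point besides $\gamma$. The group $C_H(t)$ fixes that point too, and
is therefore trivial. The $H$-conjugates of $t$ now give
$c_2 \ge h \ge 3$, so $3(n-4) \le 2(n-3)$ by \eqref{eq:local}. Hence
$n = 6$, $h = 3$ and $G = \alt{6}$.

\medskip
\textsl{Suppose that $h$ and $n$ are odd.} Every involution fixes exactly
one point, and $c_1 = 1$ by \eqref{eq:local}. Thus, for all distinct
$\alpha,\beta,\gamma$,
\begin{equation}\label{eq:unique}
\begin{gathered}
\text{exactly one involution interchanges $\alpha,\beta$ and fixes
$\gamma$,} \\
\text{and, being unique, it centralises $G_{\alpha,\beta,\gamma}$.}
\end{gathered}
\end{equation}
Choose a point $\infty$, and consider the $\komp{3}$ group $X = G_\infty$
on the other $q = n-1$ points. Its involutions are derangements, and each
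pair of points is a 2-cycle of exactly one of them, so there are $q-1$ of
them. Since the elements of $X$ fix one point on average, the total number
of derangements is
\[ (q-1) + \binom{q}{2}(h-1). \]
If $t \in X$ is the involution interchanging $\alpha,\beta$, and
$1 \ne x \in X_{\alpha,\beta}$, then $(tx)^2 = x^2$ fixes only $\alpha$
and $\beta$. So $tx$ is a derangement, not an involution, whose only
2-cycle is $(\alpha\;\beta)$. There are $\binom{q}{2}(h-1)$ such elements.
Hence every derangement in $X$ is an involution or has exactly one
2-cycle.

Distinct involutions $s,t \in X$ share no 2-cycle, so $st$ is a
derangement. Both invert $st$. If $st$ had a unique 2-cycle, both would
preserve that pair of points and hence interchange them, which is
impossible. So $st$ is an involution. The involutions of $X$ and the
identity therefore form a regular elementary abelian normal subgroup. By
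Lemma~\ref{lem:affine}, $X = \agammal{1}{q}$ with $q = 2^p$, where $p = h$
is an odd prime.

Let $w$ be the involution interchanging $0,\infty$ and fixing 1. It
normalises the kernel $\F_q^\times$ of $G_{\infty,0}$, so by
\eqref{eq:reg} it acts multiplicatively on the points of $\F_q^\times$.
Each product $x \cdot x^w$ is then fixed by $w$, and so equals 1. Thus $w$
is $x \mapsto 1/x$, and $G = \langle X,w \rangle = \pgammal{2}{2^p}$.

\medskip
Now let $k \ge 5$, and apply induction to $G_\alpha$. If $G_\alpha$ is
sharply $(k-1)$-transitive, then $G$ is sharply $k$-transitive and Jordan's
theorem applies. Otherwise $k = 5$ and $G_\alpha = \pgammal{2}{2^p}$ with
$p$ odd. An involution $t \in G_\alpha$ then fixes exactly two points of
$\Omega$. Let $\Gamma$ be the union of two of its 2-cycles, and let $P$ be
the pointwise stabiliser of $\Gamma$, which has order $p$. By
\eqref{eq:unique}, applied to the stabilisers of the points of $\Gamma$,
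every transposition of $\Gamma$ is induced by an element of $C_G(P)$.
Hence $t \in C_G(P)P = C_G(P)$. So $P$ preserves the pair of fixed points
of $t$ and, having odd order, fixes both. Then $P$ fixes six points,
contrary to $k = 5$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} T.~C. Burness and M.~Giudici.
On the Saxl graph of a permutation group.
\emph{Math. Proc. Cambridge Philos. Soc.}, 168:219--248, 2020.

\bibitem{Cam81} P.~J. Cameron.
Finite permutation groups and finite simple groups.
\emph{Bull. London Math. Soc.}, 13:1--22, 1981.

\bibitem{Cam02} P.~J. Cameron.
Cycle index, weight enumerator, and Tutte polynomial.
\emph{Electron. J. Combin.}, 9:N2, 2002.

\bibitem{CF} P.~J. Cameron and D.~G. Fon-Der-Flaass.
Bases for permutation groups and matroids.
\emph{European J. Combin.}, 16:537--544, 1995.

\bibitem{DM} J.~D. Dixon and B.~Mortimer.
\emph{Permutation Groups}. Springer, 1996.

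\bibitem{Feit} W.~Feit.
On a class of doubly transitive permutation groups.
\emph{Illinois J. Math.}, 4:170--186, 1960.

\bibitem{FHLR} S.~D. Freedman, H.~Y. Huang, M.~Lee, and K.~Rekv\'enyi.
On the generalised Saxl graphs of permutation groups.
\emph{Algebr. Comb.}, 9:611--648, 2026.

\bibitem{GH} D.~Gorenstein and D.~R. Hughes.
Triply transitive groups in which only the identity fixes four letters.
\emph{Illinois J. Math.}, 5:486--491, 1961.

\bibitem{HB} B.~Huppert and N.~Blackburn.
\emph{Finite Groups III}. Springer, 1982.

\bibitem{LP} M.~Lee and A.~Pisani.
The Saxl hypergraph of a permutation group.
arXiv:2505.13849, version of May 2025.

\bibitem{LPS} M.~W. Liebeck, C.~E. Praeger, and J.~Saxl.
The classification of $\frac32$-transitive permutation groups and
$\frac12$-transitive linear groups. arXiv:1412.3912.

\bibitem{NO} H.~Nagao and T.~Oyama.
On multiply transitive groups III.
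\emph{Osaka J. Math.}, 2:319--326, 1965.

\bibitem{Suz} M.~Suzuki.
On a class of doubly transitive groups.
\emph{Ann. of Math. (2)}, 75:105--145, 1962.

\end{thebibliography}
\end{document}
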